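# Equilibria against all coalitions: exact algorithms and the optimal dependence on treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Farina and Ozdaglar approximate a minimum average-strong equilibrium (MASE) in randomized time $|\mathcal S|A^{w+1}\varepsilon^{-2}$, up to polynomial factors. Here $\mathcal S$ is the family of coalitions, $A$ is the number of actions and $w$ is the treewidth. If every coalition of the $N$ players may deviate, this is exponential in $N$ even on trees. We compute an exact MASE against all coalitions deterministically in time $(A+1)^{w+1}$ times a polynomial in the size of the payoff tables. For succinct utilities we give a deterministic algorithm with the same exponential factor and rate $1/\varepsilon$. We prove that, for approximation, the base $A+1$ can be improved if and only if the base 2 for 3-SAT parameterized by treewidth can be improved. For planar games we give an approximation scheme with no bound on treewidth.

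## 1. Problem and results

### The problem

There are $N$ players. Player $i$ has an action set $\mathcal A_i$ of size at most $A$, where $A\ge2$, and a utility $u_i:\mathcal A\to[0,1]$, where $\mathcal A=\prod_i\mathcal A_i$. For a nonempty family $\mathcal S$ of nonempty coalitions and a distribution $\pi$ on $\mathcal A$, put

$$\operatorname{ex}(\pi)=\max_{S\in\mathcal S}\ \max_{b\in\mathcal A_S}\ \frac1{|S|}\sum_{i\in S}\mathbb E_{a\sim\pi}\big[u_i(b,a_{-S})-u_i(a)\big],\qquad \mathrm{OPT}=\min_\pi\operatorname{ex}(\pi).$$

Following [1], $\pi$ is an *$\varepsilon$-MASE* if $\operatorname{ex}(\pi)\le\mathrm{OPT}+\varepsilon$, and a *MASE* if this holds with $\varepsilon=0$. Algorithms output $\pi$ as a list of profiles with rational probabilities. We take $\varepsilon\le1$.

Each utility is a sum of *terms*, and there are $m$ terms in all. A term $u_e$ takes values in $[0,1]$ and belongs to one player $o(e)$. It depends only on the actions in a *scope* $N_e$, which contains $o(e)$. The *dependency graph* makes each scope a clique. With one term per player this is the utility dependency graph of [1], with each player counted in its own scope. For a polymatrix game it is the interaction graph.

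As in [1], a tree decomposition is given. Its width is $w$. We may assume it has at most $N$ bags, and every scope lies in a bag.

We consider two input models. In a *tabulated* game the terms are rational tables with $D$ entries in total, and $|I|$ is the input length. In a *succinct* game we can only evaluate terms, each in polynomial time.

We also consider two kinds of family, each with a base $q$.

- A *listed* family is given coalition by coalition. Put $q=A$.
- An *implicit* family is $\{S\subseteq J:1\le|S|\le k\}$ for given $J\subseteq[N]$ and $k$. Put $q=A+1$. The main example is the family of **all coalitions**.

### Previous results

The best bounds I know for MASE are those of Liu, Farina and Ozdaglar [1].

- Their randomized algorithm finds an $\varepsilon$-MASE in time $|\mathcal S|A^{w+1}\varepsilon^{-2}\operatorname{poly}(N,\log A)$. For all coalitions, $|\mathcal S|=2^N-1$.
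- Their exact algorithm is a linear program with a variable for every profile.
- They exclude time $(A-\zeta)^w\operatorname{poly}(N)$ for exact MASE, assuming that SAT on $n$ variables has no $O^*((2-\zeta)^n)$ algorithm for any $\zeta>0$. For accuracy $1/(9N^2)$ they also assume $\mathsf{BPP}=\mathsf P$.

For unilateral deviations, optimal correlated equilibria can be computed exactly at bounded treewidth [2, 3]. Lampis and Lu [4] give tight pathwidth and cutwidth bounds for pure Nash equilibria. These results do not treat coalitions.

### New results

**Theorem 1 (exact solution).** For a tabulated game and a listed or implicit family, a MASE can be computed deterministically in time $q^{w+1}|I|^{O(1)}$. Its support has size at most $D+1$.

Thus MASE against all coalitions is solvable exactly in polynomial time at bounded treewidth. For a succinct game, tabulating the terms gives an exact algorithm with exponential factor $A^{O(w)}$. The next theorem keeps the factor $q^{w+1}$ for succinct games.

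**Theorem 2 (succinct games).** An $\varepsilon$-MASE of a succinct game can be computed deterministically in time

$$M\,q^{w+1}\,\varepsilon^{-1}\operatorname{poly}\big(N,m,\log A,\log(1/\varepsilon)\big),$$

where $M=|\mathcal S|$ for a listed family and $M=N$ for an implicit family.

This removes the factor $2^N$ for all coalitions. For listed families it removes randomness and improves $\varepsilon^{-2}$ to $\tilde O(\varepsilon^{-1})$. I have not optimized the polynomial factors.

A subexponential algorithm for 3-SAT was recently announced. It refutes the fixed-clause-width form of the Strong Exponential Time Hypothesis, though not by itself the form with unrestricted clauses [5, §8.3]. We therefore state optimality without any hypothesis.

Let $\theta\in[0,1]$ be the infimum of all $c\ge0$ such that 3-SAT can be decided deterministically in time $2^{cw}|\varphi|^{O(1)}$, given a width-$w$ tree decomposition of the primal graph of $\varphi$. For fixed $A$, the *optimal base* is the infimum of all $b\ge1$ such that an $\varepsilon$-MASE of a tabulated game can be computed deterministically in time $b^w(|I|/\varepsilon)^{O(1)}$.

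**Theorem 3 (optimal base).** Fix $A\ge2$.

1. For all coalitions, the optimal base is exactly $(A+1)^\theta$. This remains true if every utility depends on at most three players.
2. For listed families, the optimal base is exactly $A^\theta$. This remains true if $\mathcal S$ is the family of singletons.

The SAT hypothesis stated in [1] implies $\theta=1$, because splitting the clauses of an $n$-variable CNF gives a 3-CNF with a decomposition of width at most $n+1$. Lampis's primal pathwidth hypothesis [6] also implies $\theta=1$. Under either hypothesis, both bases in Theorems 1 and 2 are optimal, and the lower bound of [1] rises from $A$ to $A+1$ for all coalitions. Our reductions are deterministic, and the lower bounds also apply to estimating OPT.

**Theorem 4 (planar games).** For a tabulated game with a planar dependency graph, an $\varepsilon$-MASE against all coalitions can be computed deterministically in time $(A+1)^{O(1/\varepsilon)}|I|^{O(1)}$.

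This covers polymatrix games on planar graphs of any degree and treewidth.

## 2. Deviations as strings

We use the zero-sum formulation of [1], but encode the coalition locally. A *deviation* is a string $\sigma\in\prod_i(\mathcal A_i\cup\{\bot\})$. Its coalition is $S(\sigma)=\{i:\sigma_i\ne\bot\}$. A symbol acts on an action $b$ by $\bot(b)=b$, and by $\tau(b)=\tau$ if $\tau\ne\bot$. Strings act coordinatewise.

Let $\mathcal D=\{\sigma:S(\sigma)\in\mathcal S\}$, and write $[\,\cdot\,]$ for an indicator. The average gain of $\sigma$ at the profile $a$ is

$$F(a,\sigma)=\frac1{|S(\sigma)|}\sum_eF_e(a_{N_e},\sigma_{N_e}),\qquad F_e(b,\tau)=[\tau_{o(e)}\ne\bot]\big(u_e(\tau(b))-u_e(b)\big).\tag{1}$$

We have $|F|\le1$. Extending $F$ bilinearly to distributions gives $\operatorname{ex}(\pi)=\max_{\sigma\in\mathcal D}F(\pi,\sigma)$.

A *cell* is a nonempty set

$$C=\Big\{\sigma\in\prod_i\Sigma_i:|S(\sigma)|=s_C\Big\},$$

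where each $\Sigma_i$ is $\mathcal A_i$, $\{\bot\}$ or $\mathcal A_i\cup\{\bot\}$. The set $\mathcal D$ is a disjoint union of at most $M$ cells with all $|\Sigma_i|\le q$. For a listed family use one cell per coalition. For an implicit family use one cell per coalition size. The set $\mathcal A$ is itself a cell.

For listed families the indicator in (1) is constant on each cell, so Theorems 1 and 2 then hold without the convention $o(e)\in N_e$.

**Lemma 5.** Let $C$ be a cell with all $|\Sigma_i|\le q$, and let $g_e$ be a table on $\Sigma_{N_e}$ for each term $e$. Each of the following takes $q^{w+1}\operatorname{poly}(N,m)$ arithmetic operations.

(a) Finding $\sigma\in C$ that maximizes $\sum_eg_e(\sigma_{N_e})$.

(b) Computing, without subtraction, the sum of $\prod_eg_e(\sigma_{N_e})$ over $\{\sigma\in C:\sigma_B=\tau\}$, for all bags $B$ and all $\tau\in\Sigma_B$.

*Proof.* This is the standard dynamic program with a counter. Root the tree. Assign each player to one bag containing it, and each term to one bag containing its scope. For $\tau\in\Sigma_B$, let $n_B(\tau)$ count the players assigned to $B$ whose symbol is not $\bot$. Define polynomials in $y$ by

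$$Z_B(\tau)=y^{n_B(\tau)}\prod_{e\text{ assigned to }B}g_e(\tau_{N_e})\prod_{B'\text{ child of }B}\ \sum_{\tau':\ \tau'_{B\cap B'}=\tau_{B\cap B'}}Z_{B'}(\tau').$$

All inner sums for a child are found in one pass through its table. The degrees are at most $N$.

Different child subtrees share only players of $B$. By induction, $Z_B(\tau)$ sums the product of the factors assigned to the subtree over all extensions of $\tau$ to that subtree. Taking the coefficient of $y^{s_C}$ proves (b) for the root. Repeat with each bag as the root. For (a), run the recurrence on coefficients in the $(\max,+)$ semiring and backtrack. ∎

## 3. Proof of Theorem 1

Index the coordinates of $\mathbb R^D$ by pairs $(e,b)$ with $b\in\mathcal A_{N_e}$. Put

$$\chi_a(e,b)=[a_{N_e}=b],\qquad f_\sigma(e,b)=F_e(b,\sigma_{N_e})/|S(\sigma)|.$$

Both vectors lie in $[-1,1]^D$, and $F(a,\sigma)=\langle\chi_a,f_\sigma\rangle$. For rational $x$, Lemma 5(a) solves both problems

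$$\min_{a\in\mathcal A}\langle\chi_a,x\rangle,\qquad\max_{\sigma\in\mathcal D}\langle x,f_\sigma\rangle\tag{2}$$

in time $q^{w+1}$ times a polynomial in $|I|$ and the length of $x$. For the second problem, use on each cell $C$ the tables $g_e(\tau)=s_C^{-1}\sum_bx(e,b)F_e(b,\tau)$.

As in [2, 3], we now apply the ellipsoid method. We need three facts about rational polytopes [7, Lemma 6.2.4, Theorems 6.4.9 and 6.5.11].

- If every vertex has polynomial encoding length, then the polytope is defined by inequalities that each have polynomial encoding length.
- For a polytope defined by such inequalities, exact linear optimization and exact separation reduce to each other in oracle-polynomial time. Full dimension is not required.
- Given a separation oracle, a rational point of such a polytope can be written as a convex combination of affinely independent vertices in oracle-polynomial time.

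Let $\mathcal M=\operatorname{conv}\{\chi_a:a\in\mathcal A\}$ and

$$\mathcal P=\{(x,t):x\in\mathcal M,\ t\le1,\ \langle x,f_\sigma\rangle\le t\text{ for all }\sigma\in\mathcal D\}.$$

The minimum of $t$ over $\mathcal P$ is OPT. Since $\mathcal M$ has $0/1$ vertices, both polytopes are defined by inequalities of polynomial encoding length.

The first problem in (2) optimizes over $\mathcal M$, and hence gives separation for $\mathcal M$. Together with the second problem, this gives separation for $\mathcal P$. So we can find an optimal $(x,t)$ and write $x$ as a convex combination of at most $D+1$ vectors $\chi_a$. Each $\chi_a$ displays the action of every player who lies in some scope, and the other actions are irrelevant. The resulting distribution is a MASE.

The procedure takes $|I|^{O(1)}$ steps and calls to (2), on vectors of length $|I|^{O(1)}$. So the factor $q^{w+1}$ appears only to the first power. ∎

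Social welfare is linear in $x$. The same argument therefore maximizes welfare exactly subject to $\operatorname{ex}(\pi)\le t$, or reports infeasibility. This extends the exploitability welfare frontier of [1] to all coalitions.

## 4. Proof of Theorem 2

We run Nemirovski's mirror-prox method [8] on distributions stored in factored form, as in kernelized multiplicative weights [9]. The difficulty is computing gradients. A scope of size $d$ has $2^d$ subcoalitions, and treating them separately costs $(2A)^d$. A form of Strassen's border-rank identity [10] reduces this to about $(A+1)^d$.

### 4.1 Fast gradients

**Lemma 6.** Fix a cell with all $|\Sigma_i|\le q$, a scope $E$ of size $d$, and an integer table $u$ on $\mathcal A_E$. Let $U(\tau,b)=u(\tau(b))$ for $\tau\in\Sigma_E$ and $b\in\mathcal A_E$. An integer vector can be multiplied exactly by $U$ or $U^{\mathsf T}$ in time $q^d\operatorname{poly}(d,\log q,L)$, where $L$ bounds the bit length of the entries.

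*Proof.* Let $\lambda$ be an indeterminate. For $\tau\in\mathcal A_i\cup\{\bot\}$ and $b,c\in\mathcal A_i$,

$$\sum_{j\in\mathcal A_i}\big([\tau=j]+\lambda^{-1}[\tau=\bot]\big)\big(1+\lambda[b=j]\big)[c=j]\;-\;\lambda^{-1}[\tau=\bot]\;=\;[c=\tau(b)]+\lambda[\tau=b=c].$$

To check this, expand the summand $j=c$. The left side is a sum of $|\mathcal A_i|+1$ products of a function of $\tau$, a function of $b$ and a function of $c$. We use it when $\Sigma_i=\mathcal A_i\cup\{\bot\}$.

When $\Sigma_i=\mathcal A_i$, we use $[c=\tau(b)]=\sum_j[\tau=j][c=j]$ instead. When $\Sigma_i=\{\bot\}$, we use $[c=\tau(b)]=\sum_j[b=j][c=j]$.

In each case we get matrices $P_i,Q_i,R_i$ with at most $q$ rows and columns such that

$$\sum_jP_i(\tau,j)Q_i(b,j)R_i(c,j)$$

is a polynomial in $\lambda$ with constant term $[c=\tau(b)]$. Let $P,Q,R$ be their Kronecker products over $i\in E$. Multiply these identities over $i$ and sum against $u(c)$. This shows that $U$ is the constant term of

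$$P\,\operatorname{diag}(R^{\mathsf T}u)\,Q^{\mathsf T}.$$

Each small matrix has $O(q)$ nonzero entries, possibly after subtracting the all-ones matrix. So it, and its transpose, can be applied in $O(q)$ operations. Applying a Kronecker product one coordinate at a time (Yates's algorithm) then takes $O(dq^d)$ operations. All intermediate values are Laurent polynomials with exponents in $[-d,d]$ and integer coefficients of $O(L+d\log q)$ bits. ∎

### 4.2 The iteration

Let $z=(\pi,\mu)$ be a pair of distributions on $\mathcal A$ and $\mathcal D$. Put $V(z)=(F(\cdot,\mu),-F(\pi,\cdot))$. Inner products and KL divergences of pairs are summed over the two components.

For a pair of functions $v$, let $z[v]$ be the pair of distributions proportional to $ze^{-v}$. Substituting this definition gives, for every pair of distributions $z'$,

$$\langle v,z[v]-z'\rangle=\mathrm{KL}(z'\|z)-\mathrm{KL}(z'\|z[v])-\mathrm{KL}(z[v]\|z).\tag{3}$$

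Set $\delta=\varepsilon/24$ and $T=\lceil6N\ln(A+1)/\varepsilon\rceil$. Let $z_1$ be the uniform pair. For $t=1,\dots,T$ put

$$y_t=(\pi_t,\mu_t)=z_t[v_t],\qquad z_{t+1}=z_t[v'_t],$$

where $v_t$ and $v'_t$ approximate $V(z_t)$ and $V(y_t)$ to within $\delta$ at every point.

Let $\pi^*$ be a MASE, let $\sigma\in\mathcal D$, and put $z^*=(\pi^*,\sigma)$. Then

$$\begin{aligned}F(\pi_t,\sigma)-F(\pi^*,\mu_t)&=\langle V(y_t),y_t-z^*\rangle\\&=\langle V(y_t),z_{t+1}-z^*\rangle+\langle V(z_t),y_t-z_{t+1}\rangle+\langle V(y_t)-V(z_t),y_t-z_{t+1}\rangle.\end{aligned}$$

By (3), the first two terms sum to at most

$$8\delta+\mathrm{KL}(z^*\|z_t)-\mathrm{KL}(z^*\|z_{t+1})-\mathrm{KL}(z_{t+1}\|y_t)-\mathrm{KL}(y_t\|z_t).$$

Let $d_1,d_2$ be the $\ell_1$ norms of the components of $y_t-z_t$, and let $d'_1,d'_2$ be those of $y_t-z_{t+1}$. Since $|F|\le1$, the third term is at most

$$d_2d'_1+d_1d'_2\le\tfrac12\big(d_1^2+d_2^2+d_1'^2+d_2'^2\big)\le\mathrm{KL}(y_t\|z_t)+\mathrm{KL}(z_{t+1}\|y_t),$$

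by Pinsker's inequality. Also $F(\pi^*,\mu_t)\le\mathrm{OPT}$ and $\mathrm{KL}(z^*\|z_1)\le2N\ln(A+1)$. Summing over $t$, the average $\bar\pi=\frac1T\sum_t\pi_t$ satisfies

$$\operatorname{ex}(\bar\pi)\le\mathrm{OPT}+8\delta+2N\ln(A+1)/T\le\mathrm{OPT}+2\varepsilon/3.\tag{4}$$

### 4.3 Implementation and precision

Let $\pi_e$ be the marginal of $\pi$ on $N_e$, and let $\mu_{C,e}(\tau)=\mu\{\sigma\in C:\sigma_{N_e}=\tau\}$. By (1),

$$F(a,\mu)=\sum_e\sum_C\frac1{s_C}\sum_\tau\mu_{C,e}(\tau)F_e(a_{N_e},\tau),$$

$$F(\pi,\sigma)=\sum_e\frac1{s_C}\sum_b\pi_e(b)F_e(b,\sigma_{N_e})\qquad(\sigma\in C).$$

So on $\mathcal A$, and on each cell of $\mathcal D$, the function $V$ is a sum of one table per term, with entries in $[-1,1]$. We store $v_t$ and $v'_t$ as rounded versions of these tables.

Every iterate is then *exactly* proportional to the exponential of a sum of stored tables, whose entries are $O(T)$ in absolute value. Lemma 5(b) computes its marginals. Lemma 6 computes the next tables from those marginals. The part $-[\tau_{o(e)}\ne\bot]u_e(b)$ of $F_e$ has rank one and is applied directly.

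Use floating-point numbers with $p$-bit mantissas for the exponentials, for Lemma 5(b), and for the final normalization. Their exponents need $O(\log(TmN\log(A+1)))$ bits. Only nonnegative numbers occur. Measure error by the absolute logarithm of the ratio to the true value. Apart from one rounding, a sum has error at most the larger input error, and a product or quotient has error at most the sum of the input errors. By induction over the tree, each marginal has error at most $Mq^{w+1}\operatorname{poly}(N,m)2^{-p}$.

Round the marginals and utilities to multiples of $2^{-p}$, and apply Lemma 6 exactly. Some $p=\operatorname{poly}(N,m,\log A,\log(1/\varepsilon))$ makes every table entry accurate to $\delta/m$, as required. Each iteration therefore costs $Mq^{w+1}$ times the polynomial in the theorem.

### 4.4 Producing a list of profiles

Put $\gamma=\varepsilon/(12mN)$. Average and round the bag marginals of the $\pi_t$. This gives distributions $p_B$, with entries that are multiples of $2^{-p}$, within total variation distance $\gamma$ of $\bar\pi_B$.

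We build a weighted list of partial profiles from the root down, starting with the root's distribution. Consider a bag $B$ with parent $B'$. The players of $B$ that already have actions are exactly those in $B\cap B'$.

For each assignment to $B\cap B'$, greedily match the mass of list entries with that assignment to the mass of entries of $p_B$ with that assignment. Split entries when needed. Extend the matched mass according to its partner, and extend the remaining mass arbitrarily. Each matching step exhausts an entry on one side, so the list grows by at most $A^{w+1}$.

Suppose the list's marginal on $B'$ is within distance $h$ of $\bar\pi_{B'}$. Then the unmatched mass is at most $h+\gamma$, so the new marginal on $B$ is within $h+2\gamma$ of $\bar\pi_B$. Earlier marginals do not change.

The final distribution $\pi$ has at most $NA^{w+1}$ profiles and is within $2N\gamma$ of $\bar\pi$ on every bag. By (1), $\operatorname{ex}(\pi)\le\operatorname{ex}(\bar\pi)+4mN\gamma$. With (4), this proves Theorem 2. ∎

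## 5. Proof of Theorem 3

A constraint satisfaction problem (CSP) has constraints given by truth tables. It has *width* $w$ if it comes with a width-$w$ tree decomposition in which the variables of each constraint share a bag.

### 5.1 Changing the alphabet

Width-preserving reductions of the following kind are due to Iwata and Yoshida [11] and Lampis [6]. We prove the version we need.

**Lemma 7.** Fix $q,q'\ge2$ and $\kappa>0$. Let $\Psi$ be a CSP with domains of size at most $q$, arity $d$ and width $w$. In time $\operatorname{poly}(|\Psi|,2^d)$ one can construct an equisatisfiable CSP with domain size $q'$, arity $O(d)$, and width at most $(1+\kappa)w\log_{q'}q+O(1)$.

*Proof.* Choose a constant $p$ such that $h=\lceil p\log_{q'}q\rceil\le(1+\kappa)p\log_{q'}q$. Working from the root down, colour the variables with $w+1$ colours so that the colours within each bag are distinct. Split the colours into $g=\lceil(w+1)/p\rceil$ blocks of size at most $p$.

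For each bag and each block, introduce a *register* of $h$ new variables. Fix a surjection from its values onto the assignments of the bag's variables with colours in that block.

For adjacent bags and each block, require the two registers to agree on the original variables they share. Impose each original constraint on the at most $d$ relevant registers of one bag. The bags containing a variable are connected, so the new CSP is equisatisfiable with $\Psi$.

Replace each bag by its registers. Subdivide each tree edge $BB'$ with $g$ bags, the $j$th containing registers $j,\dots,g$ of $B$ and registers $1,\dots,j$ of $B'$. This is a valid decomposition, and its bags have size at most $h(g+1)$. ∎

In §5.2 and §5.3 we decide a constant-arity CSP with domain size $q$ and width $w$ from one $\varepsilon$-MASE of a game of width $w+O(1)$. The size of the game and $1/\varepsilon$ are polynomial.

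By Lemma 7, a MASE algorithm with base $b$ then decides width-$w$ instances of 3-SAT in time $b^{(1+\kappa)w/\log_2q}|\varphi|^{O(1)}$, for every $\kappa>0$. Hence $b\ge q^\theta$.

### 5.2 Lower bound for all coalitions

The idea is that staying outside the coalition acts as an extra value. If all players are told to copy a random bit, a deviator plays one of $A$ constants, while an outsider follows the bit. These $A+1$ behaviours can be told apart.

Let $\Psi$ be a constant-arity CSP of width $w$, with variable set $X$ and domain $\Gamma=\{0,\dots,A-1,\bot\}$.

**A formula for $\Psi$.** By duplicating bags, make the decomposition a rooted binary tree and assign each constraint to a bag containing its variables, at most one constraint per bag. Let $\psi_B$ be the constraint of $B$, written as an OR of ANDs of atoms "$\xi_x=\tau$" with $\tau\in\Gamma$. For a bag with children $B',B''$, put

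$$\Phi_B=\psi_B\wedge(\Phi_{B'}\wedge\Phi_{B''}),$$

where missing parts are the constant true. The formula $\Phi$ of the root bag expresses $\Psi$. Write it with binary AND and OR gates, whose leaves are atoms or constants. Each bag contributes $O(1)$ nodes.

**Players.** Each $x\in X$ is a player with actions $0,\dots,A-1$. It has a *monitor* $\hat x$ with the single action $0$. The following players have actions $0$ and $1$: a *coin* $r$, a *switch* $z$, a *claimant* $c$, and one player for each node of $\Phi$.

Let $Y$ consist of $c$ and the nodes. Each player in $Y$ has a *check*.

- For an atom "$\xi_x=\tau$", the check is $a_x=\tau(a_r)$.
- For a constant, the check is that the constant is true.
- For a gate, the check is that the gate applied to its children's actions gives $1$.
- For $c$, the check is that the root of $\Phi$ plays $1$ and $a_z=0$.

Let $\operatorname{err}_v(a)$ indicate that $a_v=1$ and the check of $v$ fails. Let $N$ be the number of players and put $\delta=1/(2N)$. Define raw utilities as follows.

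| Player | Raw utility $\tilde u$ |
|---|---|
| $x\in X$ | $0$ |
| monitor $\hat x$ | $-[a_x\ne a_r]$ |
| node $v$ | $-2\operatorname{err}_v$ |
| claimant $c$ | $a_c-2\operatorname{err}_c$ |
| coin $r$ | $-a_c$ |
| switch $z$ | $-a_c-\delta a_z$ |

The utilities are $u=(\tilde u+2)/3\in[0,1]$. Each scope, including its owner, has at most three players.

To each bag $B$ add $r,z,c$, the nodes that $B$ contributes, and the top nodes of its children's formulas. For each $x$, attach a leaf bag $\{\hat x,x,r\}$ to a bag containing $x$. This gives a decomposition of the game of width $w+O(1)$.

Call a profile *calm* if $a_c=a_z=0$ and $a_x=a_r$ for all $x\in X$. Let $p(\pi)$ be the probability that a profile drawn from $\pi$ is not calm. Put $\alpha=1/(3N)$ and $\beta=\alpha\delta$.

**Claim A.** Every $\pi$ satisfies $\operatorname{ex}(\pi)\ge\beta\,p(\pi)$.

*Proof.* The raw utilities sum to

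$$-a_c-\delta a_z-\sum_{x\in X}[a_x\ne a_r]-2\sum_{v\in Y}\operatorname{err}_v.$$

This sum is never positive, is at most $-\delta$ at profiles that are not calm, and is $0$ at the all-zero profile. Let the grand coalition deviate to that profile. ∎

**Claim B.** If $\Psi$ is satisfiable, every $\pi$ satisfies $\operatorname{ex}(\pi)\ge\alpha-2p(\pi)$.

*Proof.* Let $\xi$ satisfy $\Psi$, and take the coalition $Y\cup\{x:\xi_x\ne\bot\}$. Each member $x$ plays $\xi_x$, each node plays its truth value under $\xi$, and $c$ plays $1$.

At a calm profile, the coalition's total raw utility is at most $0$. After the deviation, every $x\in X$ plays $\xi_x(a_r)$. So no error occurs, and the total is $1$. The average gain is thus at least $\alpha$ at calm profiles, and at least $-1$ elsewhere. ∎

**Claim C.** We always have $\mathrm{OPT}\le\alpha/2$. If $\Psi$ is unsatisfiable, then $\mathrm{OPT}\le0$.

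*Proof.* For $j\in\{0,1\}$ define $\pi^j$ as follows. Draw a uniform bit $\rho$. The coin and all of $X$ play $\rho$, the switch plays $j$, and all of $Y$ plays $0$. The switch has raw utility $-j\delta$, and everyone else has $0$.

Suppose that after a deviation $\sigma$ from $\pi^j$, its coalition $S$ has positive expected total raw utility. The only possible positive contribution is the claimant's term $a_c$, which is at most $1$. So $c\in S$ and $\sigma_c=1$. Moreover $r,z\notin S$, since either would cancel this contribution.

The actions of $Y$ do not depend on $\rho$, and every player of $Y$ who plays $1$ is in $S$. If such a player's check failed for either value of $\rho$, the expected penalty would be at least $1$. So all these checks pass for both values of $\rho$.

The claimant's check now gives $j=0$ and shows that the root plays $1$. If an atom "$\xi_x=\tau$" plays $1$, then $\sigma_x(\rho)=\tau(\rho)$ for $\rho=0,1$. The map $\tau\mapsto(\tau(0),\tau(1))$ is injective on $\Gamma$, so $\sigma_x=\tau$. By induction on $\Phi$, every node that plays $1$ is true under the assignment $\sigma_X\in\Gamma^X$. Thus $\sigma_X$ satisfies $\Psi$.

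Hence no coalition reaches a positive total from $\pi^1$, and $\operatorname{ex}(\pi^1)\le\delta/3=\alpha/2$. If $\Psi$ is unsatisfiable, no coalition reaches a positive total from $\pi^0$ either, and $\operatorname{ex}(\pi^0)\le0$. ∎

Let $\pi$ be an $\varepsilon$-MASE with $\varepsilon=\alpha\beta/10=1/(180N^3)$.

- If $\Psi$ is unsatisfiable, Claims A and C give $p(\pi)\le\alpha/10$.
- If $\Psi$ is satisfiable, Claims B and C give $\alpha-2p(\pi)\le\alpha/2+\alpha/10$, so $p(\pi)\ge\alpha/5$.

One pass through the output list, summing rounded probabilities, distinguishes the two cases. An estimate of OPT to within $\varepsilon$ also does, because in the satisfiable case Claims A and B give $\mathrm{OPT}\ge\alpha\beta/3>2\varepsilon$.

### 5.3 Lower bound for singletons

Let $\Psi$ be a constant-arity CSP of width $w$, with variable set $X$ and domain $\mathbb Z_A$. Every player has action set $\mathbb Z_A$.

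The players are $X$, a coin $r$, a twin of each player in $X\cup\{r\}$, and one player for each constraint. A player and its twin both get $1$ if their actions agree, and $0$ otherwise. A profile encodes the assignment $\xi_x=a_x-a_r$. The player of a constraint $\psi$ gets $[a_\psi=a_r]\,[\xi\text{ satisfies }\psi]$. Adding $r$ to every bag and attaching leaf bags gives width at most $w+2$.

Suppose $\xi$ satisfies $\Psi$. Let $a_r$ be uniform, set $a_x=\xi_x+a_r$ and $a_\psi=a_r$, and let the twins copy. Everyone gets $1$, and every unilateral deviation to a fixed action earns $1/A$. Hence $\mathrm{OPT}\le-(1-1/A)$.

For any $\pi$, let $p_\psi$ be the probability that the encoded assignment satisfies $\psi$. Player $\psi$ earns at most $p_\psi$, and its $A$ deviations earn $p_\psi/A$ on average. Therefore

$$\operatorname{ex}(\pi)\ge-(1-1/A)\min_\psi p_\psi.$$

Take $\varepsilon=1/(5N)$. If $\Psi$ is satisfiable, an $\varepsilon$-MASE has $p_\psi\ge1-2\varepsilon$ for every $\psi$. By the union bound, some profile in its support encodes a solution. Scanning the output therefore decides $\Psi$.

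If $\Psi$ is unsatisfiable, every $\pi$ has some $p_\psi\le1-1/N$, so $\mathrm{OPT}\ge-(1-1/A)+1/(2N)$. Thus an estimate of OPT to within $\varepsilon$ also decides $\Psi$.

### 5.4 The matching upper bound

Fix $c>\theta$ and $\kappa>0$. We compute an $\varepsilon$-MASE in time $q^{c(1+\kappa)w}(|I|/\varepsilon)^{O(1)}$. The ellipsoid method produces weights too long to store in a narrow formula, so we first reduce to low-precision instances of (2).

**Reduction to approximate best responses.** We use a projection-free primal–dual scheme in the style of Asgari and Neely [12]. Set $\delta=\varepsilon/4$, $K=\lceil10D/\varepsilon\rceil$ and $T=K^2$. Let $\Pi$ clip each coordinate to $[-1,1]$, and start with $x_1=y_1=0\in\mathbb R^D$.

At step $t$, choose $a_t$ minimizing $\langle\chi_a,y_t\rangle$ and $\sigma_t$ maximizing $\langle x_t,f_\sigma\rangle$, each to within $\delta$. Update

$$x_{t+1}=\Pi\big(x_t-(f_{\sigma_t}-y_t)/K\big),\qquad y_{t+1}=\Pi\big(y_t-(x_t-\chi_{a_t})/K\big).$$

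All these vectors have encoding length $(|I|/\varepsilon)^{O(1)}$.

Let $\pi^*$ be a MASE, put $x^*=\mathbb E_{\pi^*}\chi_a$, and fix $\sigma\in\mathcal D$. Clipping does not increase the distance to $x^*$ or to $f_\sigma$. Both step directions have squared norm at most $4D$. Expanding squared distances and telescoping shows that each of

$$\sum_t\langle f_{\sigma_t}-y_t,\,x_t-x^*\rangle,\qquad\sum_t\langle x_t-\chi_{a_t},\,y_t-f_\sigma\rangle$$

is at most $DK/2+2DT/K=5DK/2$. Their $t$th summands add up to

$$F(a_t,\sigma)-F(\pi^*,\sigma_t)+\langle x_t,f_{\sigma_t}-f_\sigma\rangle+\langle x^*-\chi_{a_t},y_t\rangle\ \ge\ F(a_t,\sigma)-\mathrm{OPT}-2\delta.$$

So the uniform distribution on $a_1,\dots,a_T$ has exploitability at most $\mathrm{OPT}+2\delta+5D/K\le\mathrm{OPT}+\varepsilon$.

**Best responses from 3-SAT.** Delete from each scope the non-owners that have only one action. Every scope then has size $O(\log|I|)$. Since $A$ is fixed, the tables $g_e$ for (2) have polynomial size.

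Their entries are at most $D$ in absolute value. Round them to multiples of $\delta/(2m)$ and rescale. It now suffices to maximize, over each cell, a sum of integer tables with polynomially bounded entries. By trying thresholds and fixing one coordinate at a time, this reduces to polynomially many questions of the form: does some string in the cell, with certain coordinates prescribed, reach a given threshold?

Each question is a CSP. Duplicate bags so that the tree is binary and each bag is assigned at most one term or player. For each bag, introduce $O(\log(|I|/\varepsilon))$ Boolean variables that store two counters. One is the sum of the table values assigned to its subtree. The other is the number of players assigned to its subtree whose symbol is not $\bot$.

One constraint per bag computes its counters from those of its children and from its assigned term or player. At the root, impose the threshold and the size $s_C$. Place each counter in its own bag and in the parent's bag.

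This CSP has domains of size at most $q$, arity $O(\log(|I|/\varepsilon))$ and width $w+O(\log(|I|/\varepsilon))$. Apply Lemma 7 with $q'=2$. Write each constraint in CNF and split long clauses with fresh variables, which adds at most $2$ to the width. We obtain a 3-CNF of size $(|I|/\varepsilon)^{O(1)}$ and width

$$(1+\kappa)w\log_2q+O(\log(|I|/\varepsilon)).$$

It can be decided in time $q^{c(1+\kappa)w}(|I|/\varepsilon)^{O(1)}$. Letting $c\to\theta$ and $\kappa\to0$ shows that the optimal base is at most $q^\theta$. This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

We use Baker's shifting technique [13]. Note that $\mathrm{OPT}\ge0$, because the grand coalition can deviate to a welfare-maximizing profile.

Divide the dependency graph into breadth-first layers, with one root per component. Pad with empty layers so that every integer indexes a layer. Put $k=\lceil8/\varepsilon\rceil$. A *window* $W$ is a union of $k$ consecutive layers. In a planar graph, a window induces a subgraph of treewidth $O(k)$, and such a decomposition can be found in polynomial time [13, 14].

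Let $W^\circ$ be $W$ without its first and last layer. Every term owned by a player of $W^\circ$ has its scope in $W$. Consider the game on $W$ with only these terms, in which all nonempty subsets of $W^\circ$ may deviate. Its optimum is at most OPT, as the marginal of a global MASE shows. Compute a MASE $\pi_W$ of this game by Theorem 1. If $W^\circ$ is empty, take any profile.

There are $k$ shifts, each of which partitions the layers into windows. For shift $s$, let $\pi^s$ couple the distributions $\pi_W$ by sampling all their lists with one common uniform number in $[0,1]$. The support size of $\pi^s$ is at most the sum of the list lengths. Output $\pi=\frac1k\sum_s\pi^s$.

Fix a deviation $\sigma$ with coalition $S$, and fix a shift $s$. For $i\in S$, let $g_i$ be the expected gain of $i$ under $\pi^s$. If $i\in W^\circ$ for its window $W$, let $g'_i$ be its expected gain when only $S\cap W^\circ$ follows $\sigma$. Otherwise put $g'_i=0$. The choice of the $\pi_W$, together with $\mathrm{OPT}\ge0$, gives

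$$\sum_{i\in S}g'_i\le|S|\,\mathrm{OPT}.$$

We have $g_i=g'_i$ unless $i$ lies in the first two or last two layers of its window. This happens for four of the $k$ shifts, and always $g_i-g'_i\le2$. Averaging over shifts gives $F(\pi,\sigma)\le\mathrm{OPT}+8/k\le\mathrm{OPT}+\varepsilon$.

There are at most $kN$ nonempty windows, so the total time is $(A+1)^{O(1/\varepsilon)}|I|^{O(1)}$. ∎
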